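# Exact quenched mixing rates for random intermittent maps, in finite and infinite measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compositions of Liverani–Saussol–Vaienti maps with parameters $\omega_k$ in an arbitrary compact subset of $(0,\infty)$. For every parameter sequence, the optimal rate of memory loss for densities of bounded variation is the root $y$ of $\sum_{k<n}y^{\omega_k}=1$. For i.i.d. parameters with an arbitrary law, we find the almost sure leading term of the quenched correlations. This gives quenched versions of the Sarig–Gouëzel theorem in finite measure and of the Melbourne–Terhesiu–Gouëzel theorem in infinite measure. We also prove the memory loss rate of Korepanov and Wei for every single map with parameter greater than one.

## 1. Introduction

For $a>0$ the Liverani–Saussol–Vaienti (LSV) map [LSV] is
$$f_a(x)=x\big(1+(2x)^a\big)\ \text{ on }[0,\tfrac12],\qquad f_a(x)=2x-1\ \text{ on }(\tfrac12,1].$$
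Its absolutely continuous invariant measure is finite exactly when $a<1$.

Fix $0<\alpha\le\bar\alpha<\infty$, and put $\beta=1/\alpha$ and $b=1+\bar\alpha$. For $\omega\in\Omega=[\alpha,\bar\alpha]^{\mathbb Z}$ and $s\le t$, let $f_{s,t}=f_{\omega_{t-1}}\circ\dots\circ f_{\omega_s}$. Let $L_{s,t}$ be its transfer operator with respect to Lebesgue measure.

Bahsoun, Bose and Ruziboev [BBR] asked how the individual maps, and the law of the parameters, determine the quenched (almost sure) statistics of a random composition. We answer this for correlations, to leading order.

### 1.1. Previous results

**One map.** Sarig [S] and Gouëzel [G1] found the leading term of the correlations for $a<1$. For $a\ge1$, the leading term of the iterated transfer operator is due to Melbourne and Terhesiu [MT] and Gouëzel [G2]. These proofs use operator renewal theory, which relies on time homogeneity. There are annealed (averaged over $\omega$) results in [BBD, BB, BQT].

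**Quenched and sequential bounds.** For i.i.d. parameters with $\bar\alpha<1$, [BBR] gives the upper bound $n^{1-1/\alpha+\delta}$ on quenched correlations, for every $\delta>0$.

Korepanov and Leppänen [KL1] proved memory loss $O(n^{-1/\bar\alpha})$ for all sequences when $\bar\alpha<1$. In [KL2] they improved this to $O(n^{-1/a})$ when parameters at most $a<1$ occur with positive frequency. Moments of the random constants are studied in [DHL]. Wang [W] constructed the equivariant probabilities for i.i.d. parameters with $\alpha<1$ and any $\bar\alpha$, and found their mass near $0$ for regularly varying laws.

**Memory loss in infinite measure.** The first rates, for a single map and $C^2$ densities, are due to Korepanov and Wei [KW]. They rest on a hypothesis verified by computer for $1/a$ within $10^{-51}$ of finitely many values, and conjectured for all $a$.

To my knowledge, the leading term of the quenched correlations was not known for any non-degenerate parameter law, in finite or infinite measure.

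### 1.2. Results

Let $\mathcal B$ be either $BV[0,1]$ or $C^\eta[0,1]$ with $0<\eta\le1$. Write $|v|_{\mathcal B}$ for the variation or the Hölder seminorm, and $v(0)$ for $v(0+)$. We use the norm
$$\|v\|_*=\int_0^1\operatorname*{ess\,sup}_{[x,1]}|v|\,dx\ \ge\ \|v\|_1 .$$
For $s<t$, let $y(s,t)\in(0,1]$ be the root of
$$\sum_{k=s}^{t-1}y^{\omega_k}=1 .$$

**Theorem A (every sequence).** There is $C=C(\alpha,\bar\alpha,\eta)$ such that for all $\omega\in\Omega$, all $s<t$ and all $v\in\mathcal B$ with $\int v=0$,
$$\|L_{s,t}v\|_*\le C\,|v|_{\mathcal B}\;y(s,t).$$
Conversely, for all $\omega$ and $s<t$, some $v$ with mean zero and variation one has $\|L_{s,t}v\|_1\ge C^{-1}y(s,t)$.

In particular, the optimal rate on $BV$ does not depend on the order of the maps.

Now let $\mathbb P$ be an ergodic probability for the shift $\sigma$ on $\Omega$. Let $\nu$ be the law of $\omega_0$, and assume $\alpha=\min\operatorname{supp}\nu$. Define $\xi_n$ by
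$$\alpha\, n\,M(\xi_n)=1,\qquad M(x)=\int(2x)^a\,d\nu(a).$$
The sequence $\xi_n$ is regularly varying with index $-\beta$ for every $\nu$. If $\nu[\alpha,\alpha+u]\sim c\,u^q$ as $u\downarrow0$, with $q\ge0$, then
$$\xi_n\sim\frac12\left(\frac{(\log n)^q}{c\,\Gamma(q+1)\,\alpha^{q+1}\,n}\right)^{1/\alpha}.$$

We use one averaging hypothesis.

> **(H)** Almost surely, $\sum_{cn\le k<dn}(2\xi_n)^{\omega_k}\to(d-c)/\alpha$ for all real $c<d$.

It holds for **every i.i.d. process**, and for **every ergodic process with $\nu\{\alpha\}>0$** (Lemma 5).

Let $\mathcal C$ be the cone of nonincreasing functions $\psi\ge0$ on $(0,1]$ such that $x^b\psi(x)$ is nondecreasing. Its elements need not be integrable. An *equivariant density* is a measurable family $h_\omega\ge0$ with $L_{0,1}h_\omega=h_{\sigma\omega}$ almost surely. We call it *regular* if $h_\omega\in\mathcal C$ and
$$\kappa:=\tfrac12\,\mathbb E\,h_\omega(\tfrac12)\in(0,\infty).$$
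By ergodicity a regular density is almost surely positive. We write $h_t=h_{\sigma^t\omega}$ and $d\mu_t=h_t\,dx$.

**Theorem B (finite measure).** Assume (H) and $\alpha<1$. There is a unique equivariant probability density, and it is regular. Put
$$r_n=\kappa\sum_{k>n}\xi_k\sim\frac{\kappa\alpha}{1-\alpha}\,n\xi_n .$$
For almost every $\omega$ and every $K$, the following hold as $n\to\infty$, uniformly in $|s|\le Kn$, with $t=s+n$.

1. If $\psi\in\mathcal B$, and $\varphi$ is bounded, measurable and continuous at $0$, then
$$\int\varphi\circ f_{s,t}\;\psi\,d\mu_s-\mu_t(\varphi)\mu_s(\psi)=r_n\Big[\big(\mu_t(\varphi)-\varphi(0)\big)\big(\mu_s(\psi)-\psi(0)\big)+o(1)\Big].$$
2. Every probability density $\phi\in\mathcal B$ satisfies $\|L_{s,t}\phi-h_t\|_1\sim2r_n$.

The choices $s=0$ and $s=-n$ give the future and past correlations of [BBR]. For their discrete, uniform and quadratic laws, the exact rate is a constant times $n^{1-1/\alpha}(\log n)^{q/\alpha}$, with $q=0,1,2$ respectively.

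**Theorem C (infinite measure).** Let $\alpha\ge1$ and $\mathbb P=\nu^{\mathbb Z}$. There is a regular equivariant density. It is unique up to a constant factor and has infinite mass. Put $w_n=\kappa\sum_{k=1}^n\xi_k$. For almost every $\omega$, every $\phi\in\mathcal B$ and all $\delta\in(0,1)$, $K>0$,
$$w_n\,\frac{L_{s,s+n}\phi}{h_{s+n}}\ \longrightarrow\ \frac{1}{\Gamma(\beta)\Gamma(2-\beta)}\int\phi\qquad\text{in }L^\infty[\delta,1],$$
uniformly in $|s|\le Kn$. The same limit holds for any ergodic $\mathbb P$ that satisfies (H) and admits a regular equivariant density.

In particular, for intervals $I,J\subset[\delta,1]$ of positive length, almost surely
$$\mu_0\big(I\cap f_{0,n}^{-1}J\big)\sim\frac{\mu_0(I)\,\mu_n(J)}{\Gamma(\beta)\Gamma(2-\beta)\,w_n}.$$

For a single map in infinite measure, Lipschitz densities lose memory faster than general $BV$ densities. The last theorem proves the rate found in [KW] for every $\alpha>1$, without their hypothesis.

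**Theorem D (one map).** Let $\alpha>1$ and let $L$ be the transfer operator of $f_\alpha$. If $v$ is Lipschitz and $\int v=0$, then
$$\|L^nv\|_1\le C_\alpha\operatorname{Lip}(v)\;\frac1n\sum_{j=1}^nj^{-2/\alpha}.$$

Unlike [KW], we do not claim uniformity as $\alpha\downarrow1$.

### 1.3. Method

The main tool is a *common clock* (Lemma 2). It makes different densities return to a compact class at exactly the same random time. The tail of this time is that of a single excursion, even when the mean is infinite. The clock yields Theorem A and a Harnack inequality, and these two estimates replace Fourier analysis.

Comparing failure rates is a classical idea in renewal theory [Br, Li]. The cone $\mathcal C$ comes from [LSV]. Repeated coupling of a fixed fraction of mass is used in [Y, KKM, KL1]. We use standard facts on regular variation from [BGT].

## 2. Preliminaries

In Sections 2–4 the sequence $\omega$ is arbitrary. Constants depend only on $\alpha,\bar\alpha,\eta$ unless indicated.

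Let $g_k:[0,1]\to[0,\frac12]$ be the inverse of the left branch of $f_{\omega_k}$. It is increasing and concave, with $g_k'(0)=1$. With $z=(2g_k(x))^{\omega_k}\le1$,
$$\frac{x}{g_k(x)}=1+z,\qquad g_k'(x)=\frac1{1+(1+\omega_k)z}.\tag{2.1}$$
Put $g_{s,t}=g_s\circ\dots\circ g_{t-1}$ and $x(s,t)=g_{s,t}(1)$. Then $x(s,s)=1$, and $x(s,t)$ decreases when $[s,t]$ is enlarged. By concavity, $x(s,t+1)=g_{s,t}(\frac12)\ge\frac12x(s,t)$.

Define
$$A_{s,t}v=g_{s,t}'\cdot v\circ g_{s,t},\qquad Bv(x)=\tfrac12v\big(\tfrac{1+x}2\big),\qquad\lambda_{s,t}=L_{s,t}1 .$$
Then $L_{k,k+1}=A_{k,k+1}+B$. Splitting at the first or the last use of $B$ gives, for $s\le m\le n$,
$$L_{s,n}v=L_{m,n}A_{s,m}v+\sum_{t=s+1}^mL_{t,n}BA_{s,t-1}v,\tag{2.2}$$
$$L_{s,n}v=A_{s,n}v+\sum_{t=s+1}^nA_{t,n}BL_{s,t-1}v.\tag{2.3}$$
Here $BA_{s,t-1}v=G_{s,t}'\cdot v\circ G_{s,t}$, where $G_{s,t}(x)=g_{s,t-1}(\frac{1+x}2)$ maps $[0,1]$ onto $[x(s,t),x(s,t-1)]$. By concavity,
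$$G_{s,t}'\le x(s,t)\le\tfrac12.\tag{2.4}$$

Let $\mathcal R\subset\mathcal C$ consist of the nonincreasing $\rho\ge0$ with $(1+x)^b\rho(x)$ nondecreasing. Probability densities in $\mathcal R$ are uniformly Lipschitz and lie between $2^{-b}$ and $2^b$.

Clearly $B\mathcal C\subset\mathcal R$. Also $A_{s,t}\mathcal C\subset\mathcal C$, by (2.1) and because $(1+z)^b/(1+(1+\omega_k)z)$ increases with $z$.

Integrating (2.3) gives, for integrable $\psi\in\mathcal C$,
$$\sum_{t=s}^{n-1}L_{s,t}\psi(\tfrac12)\le\frac{C\int\psi}{x(s,n)}.\tag{2.5}$$
Evaluating (2.3) at $0$, and using $\lambda_{s,t}(\frac12)\le2$, gives
$$\lambda_{s,n}(0)=1+\tfrac12\sum_{t=s}^{n-1}\lambda_{s,t}(\tfrac12)\le\min\Big\{1+n-s,\ \frac C{x(s,n)}\Big\}.\tag{2.6}$$

The norm $\|v\|_*$ is the least integral of a nonincreasing majorant of $|v|$. Such a majorant is a mixture of indicators $1_{[0,u]}$, and $1_{[0,u]}\le\min\{1,(u/x)^b\}\in\mathcal C$. Hence, if $\|v\|_*<\infty$,
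$$|v|\le\psi\ \text{ a.e., for some }\psi\in\mathcal C\text{ with }\textstyle\int\psi\le C\|v\|_*.\tag{2.7}$$

**Lemma 1.** For $s<t$ we have $x(s,t)\asymp y(s,t)$. If $s=t_0\le\dots\le t_N=n$, then
$$\min_i x(t_{i-1},t_i)\le CN^\beta x(s,n).\tag{2.8}$$

*Proof.* Put $x_k=x(k,t)$. By (2.1), for $p\in\{\alpha,\bar\alpha\}$ and $s\le k<t$,
$$x_k^{-p}-x_{k+1}^{-p}\asymp x_k^{\omega_k-p}.$$
The right side is at least $x_s^{\omega_k-p}$ when $p=\alpha$, and at most $x_s^{\omega_k-p}$ when $p=\bar\alpha$. The left side sums to $x_s^{-p}-1\asymp x_s^{-p}$. Thus $\sum_kx_s^{\omega_k}\asymp1$. Since $(cu)^{\omega_k}\ge c^\alpha u^{\omega_k}$ for $c\ge1$, this gives $x_s\asymp y(s,t)$.

For (2.8) we may assume $s<n$. Some block has $\sum y(s,n)^{\omega_k}\ge1/N$. The root for that block is at most $N^\beta y(s,n)$. ∎

## 3. The common clock

Write $\operatorname{el}F=xF'/F$, so that $\operatorname{el}(F\circ G)=((\operatorname{el}F)\circ G)\cdot\operatorname{el}G$. Put $\gamma=\min\{1,\alpha/2\}$ and
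$$Q_*(x)=x\Big(\frac{1+2^b}{1+2^bx^\gamma}\Big)^{1/\gamma},\qquad\text{so that}\qquad\operatorname{el}Q_*(x)=\frac1{1+2^bx^\gamma}.$$
Note that $Q_*(x)\le Cx$ and $Q_*'\ge C^{-1}$.

A *clock* is an increasing $C^1$ function $Q:(0,1]\to(0,1]$ with $Q(1)=1$ and $\operatorname{el}Q\le\operatorname{el}Q_*$. It is *adapted* to a probability density $\psi$, with distribution function $\Psi$, if also $\operatorname{el}Q\le\operatorname{el}\Psi$.

**Lemma 2.** Let $Q$ be a clock adapted to a probability density $\psi\in\mathcal C$. Fix $s$ and put $q_t=Q(x(s,t))$. There are probability densities $\rho_t\in\mathcal R$, and functions $\psi_n\in\mathcal C$ with $\int\psi_n=q_n$, such that for all $n\ge s$
$$L_{s,n}\psi=\psi_n+\sum_{t=s+1}^n(q_{t-1}-q_t)\,L_{t,n}\rho_t .$$

The weights depend on the clock only, and not on $\psi$.

*Proof.* We first show that mass reinjected at any time $j\ge s$ leaves the left branch at a rate at least that of the clock. By (2.1),
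$$\operatorname{el}g_k=\Big(1+\frac{\omega_kz}{1+z}\Big)^{-1}\le(1+z)^{-\gamma}=\big(g_k(x)/x\big)^\gamma .$$
This bound is preserved by composition. So for $g=g_{s,j}$,
$$\operatorname{el}(Q\circ g)(x)\le\frac{(g(x)/x)^\gamma}{1+2^bg(x)^\gamma}\le\frac1{1+2^bx^\gamma}\le(1+x)^{-b}.$$

Let $\rho\in\mathcal R$ be a probability density with distribution function $R$. Then $\operatorname{el}R(x)\ge\rho(x)/\rho(0)\ge(1+x)^{-b}$, so $R/(Q\circ g_{s,j})$ is nondecreasing. We have $\int A_{j,t}\rho=R(x(j,t))$ and $Q\circ g_{s,j}(x(j,t))=q_t$. Therefore
$$\int A_{j,t+1}\rho\le\frac{q_{t+1}}{q_t}\int A_{j,t}\rho\qquad(s\le j\le t).\tag{3.1}$$
Since $Q$ is adapted to $\psi$, (3.1) also holds with $j=s$ and $\psi$ in place of $\rho$.

Set $\psi_s=\psi$. Suppose inductively that
$$\psi_t=A_{s,t}\psi+\sum_{s<j\le t}c_jA_{j,t}\rho_j,\qquad c_j\ge0,\qquad\int\psi_t=q_t .$$
By (3.1), $\int A_{t,t+1}\psi_t\le q_{t+1}$. Hence
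$$c_{t+1}:=\int B\psi_t-(q_t-q_{t+1})\ge0 .$$
Put $\rho_{t+1}=B\psi_t/\int B\psi_t$ and $\psi_{t+1}=A_{t,t+1}\psi_t+c_{t+1}\rho_{t+1}$. This continues the induction, and
$$L_{t,t+1}\psi_t=\psi_{t+1}+(q_t-q_{t+1})\rho_{t+1}.$$
Iterating this identity proves the lemma. ∎

**Lemma 3 (Harnack inequality).** For $\delta>0$, $s\le n$ and $\|v\|_*<\infty$,
$$|L_{s,n}v|\le C_\delta\,\|v\|_*\,\lambda_{s,n}\quad\text{a.e. on }[\delta,1].$$

*Proof.* On $[\delta,1]$, a function in $\mathcal C$ is within a factor $\delta^{-b}$ of its value at $1$. By (2.7), it therefore suffices to show $L_{s,n}\psi(1)\le C\lambda_{s,n}(1)$ for probability densities $\psi\in\mathcal C$. We may assume $s<n$.

Put $p_t=\Psi(x(s,t-1))-\Psi(x(s,t))$. Then $BA_{s,t-1}\psi\le2^bp_t$. Also $A_{s,n}\psi(1)\le2BA_{s,n-1}\psi(0)\le2^{b+1}p_n$. By (2.2) with $m=n$,
$$L_{s,n}\psi(1)\le C\sum_{t=s+1}^np_t\,\lambda_{t,n}(1).$$

Since $\Psi(x)\ge x$ and $\operatorname{el}\Psi\le1$, the function $Q=Q_*\circ\Psi$ is a clock. It is adapted to the constant density $1$, and $q_{t-1}-q_t\ge C^{-1}p_t$. Lemma 2, applied to the density $1$, gives
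$$\lambda_{s,n}(1)\ge C^{-1}\sum_{t=s+1}^np_t\,\lambda_{t,n}(1).\qquad∎$$

## 4. Proof of Theorem A

Fix the final time $n$. By Lemma 1 we may work with $x(s,n)$ in place of $y(s,n)$.

**Lemma 4.** Let $\vartheta\in(0,1)$. Let $p(s,t)\ge0$, for $s<t\le n$, satisfy $\sum_tp(s,t)\le1$ and $\sum_{t\ge u}p(s,t)\le C_0x(s,u)$. Suppose that real numbers $\varepsilon(s)$, $s\le n$, satisfy
$$\varepsilon(s)\le C_0x(s,n)+\vartheta\sum_{t=s+1}^np(s,t)\,\varepsilon(t).$$
Then $\varepsilon(s)\le Cx(s,n)$, where $C$ depends also on $C_0$ and $\vartheta$.

*Proof.* Iteration gives
$$\varepsilon(s)\le C_0\sum_{i\ge0}\vartheta^i\sum_{s=t_0<\dots<t_i\le n}p(t_0,t_1)\cdots p(t_{i-1},t_i)\,x(t_i,n).$$
Put $\delta_i=C(i+1)^\beta x(s,n)$. By (2.8), each chain has either $x(t_i,n)\le\delta_i$, or $x(t_{l-1},t_l)\le\delta_i$ for some $l\le i$. For fixed $l$, chains of the second kind have total weight at most $C_0\delta_i$. So the inner sum is at most $(1+iC_0)\delta_i$, and the series converges. ∎

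**Step 1: cone functions.** Let $\mathcal D$ be the set of probability densities in $\mathcal C$ bounded by $2^{b+1}$. Put
$$\varepsilon(s)=\sup_{\phi,\psi\in\mathcal D}\|L_{s,n}(\phi-\psi)\|_*\le2 .$$
For each $s$ choose a pair attaining the supremum up to $x(s,n)$, with distribution functions $\Phi,\Psi$. Define a clock adapted to both by
$$\operatorname{el}Q=\min\{\operatorname{el}Q_*,\operatorname{el}\Phi,\operatorname{el}\Psi\}.$$
All three terms are at most $1$, and $\log(F(x)/x)=\int_x^1(1-\operatorname{el}F(u))\,du/u$ whenever $F(1)=1$. Hence
$$\frac{Q(x)}x\le\frac{Q_*(x)}x\cdot\frac{\Phi(x)}x\cdot\frac{\Psi(x)}x\le C .$$

Let $\theta=2^{-b-1}$. For a probability density $\rho\in\mathcal R$ we have $-x\rho'\le b\rho/2\le b(\rho-\theta)$, so $(\rho-\theta)/(1-\theta)\in\mathcal D$.

Apply Lemma 2 to $\phi$ and $\psi$ and subtract. The weights agree, so the constant parts $\theta$ cancel:
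$$\varepsilon(s)\le x(s,n)+2q_n+(1-\theta)\sum_{t=s+1}^n(q_{t-1}-q_t)\,\varepsilon(t).$$
Lemma 4 gives $\varepsilon(s)\le Cx(s,n)$.

For bounded $\psi\in\mathcal C$, compare $1$ with the normalisation of $\psi+\psi(0)$. Together with the trivial bound, this gives
$$\Big\|L_{s,n}\Big(\psi-\int\psi\Big)\Big\|_*\le C\min\Big\{\psi(0)\,x(s,n),\ \int\psi\Big\}.\tag{4.1}$$
By (2.6) and (2.8), it follows that for $s\le t\le n$
$$\|\lambda_{s,n}-\lambda_{t,n}\|_*\le C\min\Big\{\frac{x(t,n)}{x(s,t)},1\Big\}\le C'\,\frac{x(s,n)}{x(s,t)}.\tag{4.2}$$

**Step 2: bounded variation.** Now put $\varepsilon(s)=\sup_{0\le u\le1}\|L_{s,n}(1_{[0,u]}-u)\|_*$. The norm is at most $2u$, which suffices when $u\le x(s,n)$.

Otherwise choose $t\le n$ with $x(s,t)<u\le x(s,t-1)$. Then
$$L_{s,t}(1_{[0,u]}-u)=A_{s,t}1-u\lambda_{s,t}+BA_{s,t-1}1_{[0,u]}.$$
The three integrals sum to zero, so we may subtract from each term its mean before applying $L_{t,n}$.

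The functions $A_{s,t}1$ and $u\lambda_{s,t}$ lie in $\mathcal C$. They are bounded by $C$, by (2.6), and have integrals at most $2x(s,t)$. By (4.1) and (2.8) they contribute at most $C\min\{x(t,n),x(s,t)\}\le C'x(s,n)$.

The third function is nonincreasing, and is bounded by $x(s,t)$ by (2.4). It contributes at most $x(s,t)\varepsilon(t)$.

Choose $u$ nearly optimal, and apply Lemma 4 with $\vartheta=\frac12$ and the single weight $p(s,t)=2x(s,t)$. We obtain
$$\|L_{s,n}(1_{[0,u]}-u)\|_*\le C\min\{u,x(s,n)\}.\tag{4.3}$$
A mean-zero $v\in BV$ equals $-\int(1_{[0,u]}-u)\,dv(u)$ almost everywhere. This proves the upper bound for $BV$.

**Step 3: Hölder functions.** Now let $\varepsilon(s)$ be the supremum of $\|L_{s,n}(\rho\phi-\int\rho\phi)\|_*$ over probability densities $\rho\in\mathcal R$ and functions $\phi$ with $\phi(0)=0$ and $|\phi|_{C^\eta}\le1$.

For such a pair, write $BA_{s,t-1}\rho=p_t\rho_t$ with $\rho_t\in\mathcal R$ a probability density. Then $p_t\le2^b(x(s,t-1)-x(s,t))$. By (2.4),
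$$\phi\circ G_{s,t}=x(s,t)^\eta(c_t+\phi_t),\qquad|c_t|\le1,\quad\phi_t(0)=0,\quad|\phi_t|_{C^\eta}\le1 .$$
Apply (2.2) with $m=n$, and subtract from each term its integral times $\lambda_{s,n}$. By (4.1) and (4.2),
$$\Big\|L_{s,n}\Big(\rho\phi-\int\rho\phi\Big)\Big\|_*\le Cx(s,n)+\sum_{t=s+1}^np_t\,x(s,t)^\eta\Big(\varepsilon(t)+C\frac{x(s,n)}{x(s,t)}\Big).$$
Moreover $\sum_tp_tx(s,t)^{\eta-1}\le C\int_0^1u^{\eta-1}du$. So Lemma 4 applies to nearly optimal pairs, with $\vartheta=2^{-\eta}$. Taking $\rho=1$ proves the upper bound for $C^\eta$.

**Step 4: the lower bound.** Let $u=x(s,n)$ and $v=1_{[0,u/2]}-1_{(u/2,u]}$. This function has mean zero and variation $3$. Its image $L_{s,n}v=A_{s,n}v$ has $L^1$ norm $u$. ∎

## 5. The random environment

From now on constants may depend on $\mathbb P$ and, in almost sure statements, on $\omega$.

As $x\to0$, the probability measures $(2x)^a\,d\nu(a)/M(x)$ converge to the point mass at $\alpha$. Hence $M$ is regularly varying at $0$ with index $\alpha$, and $\xi_n$ is regularly varying with index $-\beta$.

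Since $M(x)\le(2x)^\alpha$ for $x\le\frac12$, we also have $\xi_n\ge cn^{-\beta}$. Thus $\sum\xi_n<\infty$ exactly when $\alpha<1$.

**Lemma 5.** Hypothesis (H) holds if $\mathbb P=\nu^{\mathbb Z}$, or if $\nu\{\alpha\}>0$.

*Proof.* By monotonicity it suffices to treat rational $c,d$.

In the i.i.d. case the sum has $O(n)$ independent terms in $[0,n^{-1+o(1)}]$, and its mean tends to $(d-c)/\alpha$. Apply Hoeffding's inequality and the Borel–Cantelli lemma.

In the second case $(2\xi_n)^\alpha\sim1/(\alpha n\,\nu\{\alpha\})$. For each $\epsilon>0$,
$$1_{\{\omega_k=\alpha\}}\le(2\xi_n)^{\omega_k-\alpha}\le1_{\{\omega_k\le\alpha+\epsilon\}}+o(1).$$
Apply the ergodic theorem and let $\epsilon\to0$. ∎

Assume (H). In the next two lemmas, $s,t,t'$ depend on $n$, which tends to infinity along any subsequence. The null set does not depend on these choices. Consequently the limits are locally uniform in $s/n$, $t/n$, $t'/n$.

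**Lemma 6.** Almost surely, if $s/n\to c$ and $t/n\to d>c$, then
$$x(s,t)/\xi_n\to(d-c)^{-\beta}.$$

*Proof.* For $u'>0$ and $m=\lfloor (u')^{-\alpha}n\rfloor$ we have $\xi_m\sim u'\xi_n$. Use (H) at $m$, with $u'$ slightly above and slightly below a given $u>0$. This gives
$$\sum_{s\le k<t}(2u\xi_n)^{\omega_k}\to u^\alpha(d-c)/\alpha.\tag{5.1}$$

The functions $X_n(\tau)=x(\lfloor\tau n\rfloor,t)/\xi_n$, for $\tau<d$, are nondecreasing. By (5.1) and Lemma 1, their upper and lower limits are comparable to $(d-\tau)^{-\beta}$, uniformly in $\tau$. By Helly's theorem it suffices to identify a pointwise subsequential limit $X$.

Sum the identity
$$\log x(k+1,t)-\log x(k,t)=\log\big(1+(2x(k,t))^{\omega_k}\big)$$
and use (5.1). For $\tau<\tau'<d$ this gives
$$X(\tau)^\alpha\le\alpha\,\frac{\log X(\tau')-\log X(\tau)}{\tau'-\tau}\le X(\tau')^\alpha .$$
So $X$ is $C^1$ and $(X^{-\alpha})'=-1$. Since $X(\tau)\to\infty$ as $\tau\uparrow d$, we get $X(\tau)=(d-\tau)^{-\beta}$. Monotonicity makes the convergence locally uniform. ∎

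**Lemma 7.** Let $h$ be a regular equivariant density. Almost surely, if $(s,t,t')/n\to(c,d,d')$ with $c<d<d'$, then
$$\mu_s[x(s,t'),x(s,t)]\sim\kappa\sum_{t-s<k\le t'-s}\xi_k .$$

*Proof.* Put $\pi_j=Bh_{j-1}\in\mathcal R$. The sequence $\pi_j(0)$ is stationary and ergodic, with mean $\kappa$. We first show that
$$h_s=\sum_{j\le s}A_{j,s}\pi_j.\tag{5.2}$$
By (2.3), the difference of the two sides is the decreasing limit $h^\infty_s=\lim_{i\to-\infty}A_{i,s}h_i\in\mathcal C$. It is stationary and satisfies $A_{0,1}h_0^\infty=h_1^\infty$. Write $d\mu_s^\infty=h_s^\infty dx$.

For $u>0$, equate the expected masses of $[u,1]$ at times $0$ and $1$. These are finite by regularity. For $h$ and for $h^\infty$ this gives
$$\mathbb E\mu_0[g_0(u),u]=\mathbb E\mu_0[\tfrac12,\tfrac{1+u}2]\le\kappa u,\qquad\mathbb E\mu_0^\infty[g_0(u),u]=\mathbb E\mu_0^\infty[\tfrac12,1].$$
Since $h^\infty\le h$, letting $u\to0$ shows that $h^\infty_0$ vanishes on $[\frac12,1]$. Being in $\mathcal C$, it vanishes everywhere. This proves (5.2).

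By (5.2), the mass in the lemma equals
$$\sum_{j\le s}\int_{x(j,t')}^{x(j,t)}\pi_j\ \sim\ \sum_{j\le s}\pi_j(0)\big(x(j,t)-x(j,t')\big).$$
Fix a large $J$. By Lemma 6 and the ergodic theorem, the part with $j\ge-Jn$, divided by $n\xi_n$, tends to
$$\kappa\int_{-J}^c\big[(d-r)^{-\beta}-(d'-r)^{-\beta}\big]\,dr .$$
As $J\to\infty$ this tends to $\kappa\int_{d-c}^{d'-c}r^{-\beta}dr$, which is the required value.

It remains to bound the part with $j<-Jn$. Put $p=\alpha+\frac34$. For small $z$ we have $1+(1+\alpha)z\ge(1+z)^p$. So (2.1) gives $g_{j,s}'(u)\le(g_{j,s}(u)/u)^p$ for small $u$, uniformly in $j,s$. Also $x(j,t')\le x(j,\lfloor j/2\rfloor)\le C\xi_{|j|}$. By concavity and Potter's bound,
$$x(j,t)-x(j,t')\le x(s,t)\Big(\frac{x(j,t')}{x(s,t')}\Big)^p\le C\xi_n\Big(\frac n{|j|}\Big)^{1+\beta/2}.$$
Sum over dyadic ranges of $j$, using the ergodic theorem. This part is at most $CJ^{-\beta/2}n\xi_n$, which is negligible as $J\to\infty$. ∎

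Summing Lemma 7 over dyadic scales gives, almost surely,
$$\mu_s[0,x(s,s+n)]\sim r_n\quad\text{uniformly in }|s|\le Kn,\qquad\text{if }\alpha<1,\tag{5.3}$$
$$\mu_0[x(0,n),1]\sim w_n\to\infty,\qquad\text{if }\alpha\ge1.\tag{5.4}$$

## 6. Proof of Theorem B

**Existence and uniqueness.** The function $\lambda_{-k-1,-k}-1$ has mean zero and variation at most $1$. By Theorem A and Lemma 6,
$$\|\lambda_{-k-1,0}-\lambda_{-k,0}\|_*=O(\xi_k).$$
This is summable. So $\lambda_{-k,0}$ converges to a probability density $h_\omega\in\mathcal C$, which is equivariant. It is regular because $0<h_\omega(\frac12)\le2$.

By Theorem A and approximation, $\|L_{0,n}v\|_1\to0$ for every integrable $v$ with mean zero. If $h'$ is another equivariant probability density, the stationary sequence $\|h_n-h_n'\|_1$ tends to zero. Hence it vanishes.

**An expansion in $L^1$.** Let $t=s+n$, fix a small $\epsilon>0$, and put $m=s+\lfloor(1-\epsilon)n\rfloor$. For $s<k\le m$ let
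$$p_k=\mu_s[x(s,k),x(s,k-1)],\qquad v_k=BA_{s,k-1}(\psi h_s)=(BA_{s,k-1}h_s)\cdot\psi\circ G_{s,k}.$$
Then $\|v_k\|_\infty+|v_k|_{\mathcal B}\le C_\psi p_k$. By Theorem A, (4.1) and the bound $\lambda_{s,k}(0)\le1+k-s$,
$$\Big\|L_{k,t}v_k-\lambda_{s,t}\int v_k\Big\|_1\le C_\psi\,p_k\,(k-s)\,x(m,t).$$
For every $\delta>0$,
$$\sum_{k\le m}p_k(k-s)\le\delta n+n\,\mu_s[0,x(s,s+\lfloor\delta n\rfloor)],$$
so this sum is $o(n)$ by (5.3). Since $x(m,t)=O(\xi_n)$, the errors add up to $o(n\xi_n)=o(r_n)$.

Again by (5.3), $\mu_s[x(s,t),x(s,m)]\le C\epsilon r_n$ for large $n$. Insert these bounds in (2.2) and let $\epsilon\to0$. We obtain, in $L^1$,
$$L_{s,t}(\psi h_s)=\lambda_{s,t}\int_{x(s,t)}^1\psi\,d\mu_s+A_{s,t}(\psi h_s)+o(r_n).$$
Since $\psi(x)\to\psi(0)$ as $x\to0$, this becomes
$$L_{s,t}(\psi h_s)=\big(\mu_s(\psi)-\psi(0)r_n\big)\lambda_{s,t}+\psi(0)A_{s,t}h_s+o(r_n).\tag{6.1}$$
For $\psi=1$, (6.1) reads
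$$\lambda_{s,t}-h_t=r_n\lambda_{s,t}-A_{s,t}h_s+o(r_n).\tag{6.2}$$
Combining (6.1) and (6.2),
$$L_{s,t}(\psi h_s)-\mu_s(\psi)h_t=\big(\mu_s(\psi)-\psi(0)\big)(\lambda_{s,t}-h_t)+o(r_n).\tag{6.3}$$

**Conclusion.** Let $I=[0,x(t,t+\lfloor\epsilon n\rfloor)]$, so $|I|=O(\xi_n)$. By (5.3), the function $A_{s,t}h_s$ has total mass $\sim r_n$, and mass $\sim(1+\epsilon)^{1-\beta}r_n$ on $I$. On the other hand, $\int_I\lambda_{s,t}\le(n+1)|I|\to0$.

Since $\epsilon$ is arbitrary, $r_n^{-1}A_{s,t}h_s$ concentrates at $0$ and is asymptotically singular to $\lambda_{s,t}$. Thus (6.2) gives
$$\|\lambda_{s,t}-h_t\|_1\sim2r_n,\qquad\int\varphi\,(\lambda_{s,t}-h_t)=r_n\big(\mu_t(\varphi)-\varphi(0)+o(1)\big).$$
Part 1 follows from (6.3). Part 2 follows because $\|L_{s,t}\phi-\lambda_{s,t}\|_1=O(\xi_n)=o(r_n)$. ∎

## 7. Proof of Theorem C

### 7.1. Existence for i.i.d. parameters

We construct an annealed stationary density $\bar h$ and show that the martingale $L_{-n,0}\bar h$ is bounded in $L^2(\mathbb P)$. Let $L^{(a)}$ and $g^{(a)}$ be the transfer operator and the left inverse branch of $f_a$. Put $\bar L=\int L^{(a)}d\nu(a)$.

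**The annealed density.** Let $H_N=\sum_{k<N}\bar L^k1\in\mathcal C$. Every orbit in $(0,1]$ visits $(\frac12,1]$ infinitely often, so $H_N(1)\to\infty$. Also $|\bar LH_N-H_N|=|\bar L^N1-1|\le1/x$.

By the Arzelà–Ascoli theorem, a subsequence of $H_N/H_N(1)$ converges locally uniformly on $(0,1]$. The limit $\bar h\in\mathcal C$ satisfies $\bar h(1)=1$ and $\bar L\bar h=\bar h$.

Put $v_a=L^{(a)}\bar h-\bar h$. Then
$$\int_u^1v_a=\int_{g^{(a)}(u)}^u\bar h-\int_{1/2}^{(1+u)/2}\bar h.\tag{7.1}$$
The $\nu$-average of the left side is zero, and $u-g^{(a)}(u)\asymp u(2u)^a$. Hence $\bar hM\le C$. By regular variation, $x^\alpha\bar h(x)\le Cx^{-1/4}$. Letting $u\to0$ in (7.1) now gives $\int v_a=0$, once we know that $v_a$ is integrable. This follows from the next estimate:
$$|v_a(x)|+x|v_a'(x)|\le Cx^{-1/4}\quad\text{a.e.}\tag{7.2}$$

To prove (7.2), put $D=x\,d/dx$ and represent a smooth $\psi\in\mathcal C$ by $\chi=x\psi$. Then $|D\chi|\le b\chi$. An inverse branch $g$ sends $\chi$ to $E\cdot\chi\circ g$, where $E=\operatorname{el}g\le1$, and
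$$D^2(E\cdot\chi\circ g)=E^3\,(D^2\chi)\circ g+3E\,DE\,(D\chi)\circ g+D^2E\cdot\chi\circ g .$$

Both inverse branches satisfy $|DE|+|D^2E|\le C_1E(1-E)$. For the right branch, $E=x/(1+x)$ and $DE=E(1-E)$. For the left branch, (2.1) gives $E=(1+z)/(1+(1+a)z)\asymp1$, $1-E\asymp z$ and $Dz=azE$.

Consequently the bound $|D^2\chi|\le C_2\chi$ is preserved by both branches when $C_2\ge(1+3b)C_1$. Taking also $C_2\ge1$, it holds for $xH_N$, and therefore almost everywhere for $\bar\chi=x\bar h$.

For $g=g^{(a)}$, the quantities $1-E$, $|DE|$ and $|\log(g(x)/x)|$ are all $O(x^\alpha)$. So $F=E\cdot\bar\chi\circ g-\bar\chi$ satisfies $|F|+|DF|\le Cx^\alpha\bar\chi$. Since $v_a=F/x+B\bar h$, this proves (7.2).

**The martingale.** For each $x$, $Z_n(x)=L_{-n,0}\bar h(x)$ is a nonnegative martingale. The increment $Z_{n+1}(1)-Z_n(1)$ has the law of $L_{0,n}v_{\omega_{-1}}(1)$. By (4.3) and (7.2),
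$$\|L_{0,N}v_a\|_*\le C\int_0^1\min\{u,x(0,N)\}\,u^{-5/4}du\le Cx(0,N)^{3/4}.$$
Dominate $|L_{0,N}v_a|$ by some $\psi\in\mathcal C$ as in (2.7). Use $L_{N,n}\psi(1)\le\int\psi$, the bound (2.5), and $x(N,2N)\ge cN^{-\beta}$. This gives, with a deterministic constant,
$$\sum_{N\le n<2N}|L_{0,n}v_a(1)|^2\le\frac{C(\int\psi)^2}{x(N,2N)}\le CN^\beta x(0,N)^{3/2}.$$

Outside an event of exponentially small probability, a fixed positive fraction of $\omega_0,\dots,\omega_{N-1}$ are at most $5\alpha/4$. Then $x(0,N)\le CN^{-4\beta/5}$ by Lemma 1. So the last display has expectation $O(N^{-\beta/5})$.

Summing over dyadic $N$ shows that $Z_n(1)$ is bounded in $L^2(\mathbb P)$. So is $Z_n(x)\le x^{-b}Z_n(1)$. These martingales converge almost surely at every rational $x$. Since $Z_n\in\mathcal C$, they converge locally uniformly to some $h_\omega\in\mathcal C$, and $\mathbb Eh_\omega=\bar h$. The limit is equivariant by construction, so it is a regular equivariant density.

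### 7.2. The mixing limit

We now assume only (H) and the existence of a regular equivariant density. Its mass is infinite by (5.4).

Fix a typical $\omega$. Take arbitrary sequences $|s_n|\le Kn$ and $z_n\in[\delta,1]$, and write $s=s_n$ and $e=s+n$. We may pass to subsequences, so assume that $s/n$ converges. For $k\le e$, and $v$ continuous on $(0,1]$, define
$$\Lambda_k(v)=w_n\,\frac{L_{k,e}v(z_n)}{h_e(z_n)},\qquad u_k=\Lambda_k(1).$$
Then $\Lambda_k(h_k)=w_n$. Lemma 3 gives
$$|\Lambda_k(v)|\le Cu_k\|v\|_*,\qquad\text{and so}\qquad u_j=\Lambda_k(\lambda_{j,k})\le Cu_k\quad(j\le k).\tag{7.3}$$
We will show that $k\mapsto u_k$ has a scaling limit that solves Abel's integral equation.

**Good times.** By Egorov's theorem, (5.4) holds uniformly on a set $\Omega_*$ of positive probability. Call $t$ *good* if $\sigma^t\omega\in\Omega_*$. By the ergodic theorem, for each $\tau\in[0,1)$ there are good times $t=t_n\ge s$ with $(t-s)/n\to\tau$.

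For such $t$, put $p_k=\mu_t[x(t,k),x(t,k-1)]$. Since $w_n$ is regularly varying with index $1-\beta$,
$$\frac1{w_n}\sum_{t<k\le t+rn}p_k\to r^{1-\beta}\qquad(r>0).\tag{7.4}$$
Apply (2.2) to $h_t$. There are probability densities $\rho_k\in\mathcal R$ such that, for $t\le m\le e$,
$$1=\frac1{w_n}\sum_{k=t+1}^mp_k\,\Lambda_k(\rho_k)+\frac1{w_n}\Lambda_m(A_{t,m}h_t).\tag{7.5}$$

**Step 1: boundedness.** Take $m=e$ in (7.5). By (7.3), $\Lambda_k(\rho_k)\ge2^{-b}u_k\ge C^{-1}u_t$. So (7.4) shows that $u_t$ is bounded. Using (7.3) again, for every $\tau<1$ and large $n$,
$$\max_{s\le k\le s+\tau n}u_k\le C_\tau .$$
This bound is uniform in $z_n$.

**Step 2: equicontinuity.** Fix $\tau<1$ and put $m=s+\lfloor(1+\tau)n/2\rfloor$. Let $s\le j\le k\le s+\tau n$ with $k-j\le\epsilon n$. By (7.3), (4.2) and Lemma 6, for large $n$,
$$|u_j-u_k|=|\Lambda_m(\lambda_{j,m}-\lambda_{k,m})|\le C_\tau\,\frac{x(k,m)}{x(j,j+\lceil\epsilon n\rceil)}\le C_\tau'\,\epsilon^\beta .$$
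Hence, along a subsequence, $u_{s+\lfloor\tau n\rfloor}\to U(\tau)$ locally uniformly on $[0,1)$, where $U\ge0$ is continuous.

In the same way, Theorem A and Lemma 3 give, for $\phi\in\mathcal B$ and $s\le k\le s+\tau n$,
$$w_n\,\frac{|L_{k,e}(\phi-\int\phi)|}{h_e}\le C_\tau|\phi|_{\mathcal B}\,\xi_n\quad\text{a.e. on }[\delta,1].\tag{7.6}$$
So $\Lambda_k(\rho_k)=u_k+o(1)$ uniformly in this range. Estimate (7.6) also reduces the theorem to the case $\phi=1$, that is, to finding $U(0)$.

**Step 3: the last term of (7.5) is small.** Let $t$ be good times as above, and let $0<\epsilon<(1-\tau)/4$. Put $l=\lfloor\epsilon n\rfloor$, $m=e-l$ and $j=e-3l>t$. Consider the adjacent intervals
$$I_i=\big[x(j,j+(i+1)l),\ x(j,j+il)\big],\qquad i=1,2,3,4,$$
which are numbered from right to left. By Lemma 6, each has length comparable to $\xi_l$.

For large $n$ we have $x(e,e+l)\le\delta$. So every inverse branch of $f_{m,e}$ maps $z_n$ into $[x(m,e+l),1]$. Therefore $\Lambda_m(A_{j,m}v)$ is a positive combination of values of $v$ on $I_2\cup I_3$.

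On $I_2\cup I_3$, monotonicity and Lemma 7 give
$$A_{t,j}h_t\le\frac{\mu_t[x(t,e+2l),x(t,e+l)]}{|I_4|}\le C_\tau\frac{l\,\xi_n}{\xi_l},\qquad h_j\ge\frac{\mu_j(I_1)}{|I_1|}\ge c\,l .$$
For large $n$ these constants do not depend on $\epsilon$. Thus $A_{t,j}h_t\le C_\tau\epsilon^\beta h_j$ on $I_2\cup I_3$. Since $A_{j,m}h_j\le h_m$,
$$\Lambda_m(A_{t,m}h_t)\le C_\tau\epsilon^\beta\Lambda_m(h_m)=C_\tau\epsilon^\beta w_n .$$

**Step 4: identification.** In (7.5) take $m=e-\lfloor\epsilon n\rfloor$. Let $n\to\infty$ and then $\epsilon\to0$, using (7.4) and Steps 2 and 3.

If $\beta=1$, the limiting measure in (7.4) is the unit mass at $r=0$. Hence $U\equiv1$.

If $\beta<1$, we obtain
$$(1-\beta)\int_\tau^1(r-\tau)^{-\beta}U(r)\,dr=1\qquad(0\le\tau<1).$$
Multiply by $(\tau-\tau_0)^{\beta-1}$ and integrate over $\tau\in(\tau_0,1)$. By Tonelli's theorem,
$$\Gamma(\beta)\Gamma(2-\beta)\int_{\tau_0}^1U(r)\,dr=\frac{(1-\tau_0)^\beta}\beta .$$
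Differentiating gives $U(\tau)=(1-\tau)^{\beta-1}/(\Gamma(\beta)\Gamma(2-\beta))$.

In both cases $U(0)=1/(\Gamma(\beta)\Gamma(2-\beta))$. The sequences $s_n,z_n$ and the initial subsequence were arbitrary, so the convergence is uniform as stated.

Finally, take $s=-n$ and $\phi=1$. The limit determines $h_\omega/\kappa$, which proves uniqueness. ∎

## 8. Proof of Theorem D

Here $\omega_k\equiv\alpha>1$. Write $A=A_{0,1}$, $g=g_0$, $\lambda_k=L^k1$ and $x_k=x(0,k)\asymp(k+1)^{-\beta}$. The key estimate is
$$\|L^{n+1}\psi-L^n\psi\|_1\le C/n\qquad\text{for all probability densities }\psi\in\mathcal C.\tag{8.1}$$

**Lengthening the longest excursion.** Expand $L^n=(A+B)^n$ into words
$$W=A^{k_m}BA^{k_{m-1}}\cdots BA^{k_0},\qquad k_i\ge0,$$
and give $W$ the probability $\int W\psi$. Let $\ell(W)=\max_ik_i$. Obtain $W^+$ by increasing the first maximal exponent by one. The map $W\mapsto W^+$ is injective, because $W^+$ has a unique maximal exponent.

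For nonincreasing $\rho\ge0$ we have $A\rho\ge g'\rho$, and $A^\ell$ only uses values on $[0,x_\ell]$. Hence
$$A^{\ell+1}\rho\ge g'(x_\ell)\,A^\ell\rho\ge\Big(1-\frac C{\ell+1}\Big)A^\ell\rho .$$
By positivity,
$$L^{n+1}\psi\ge\sum_WW^+\psi\ge L^n\psi-C\sum_W\frac{W\psi}{\ell(W)+1}.$$
Both iterates have integral one. Therefore
$$\|L^{n+1}\psi-L^n\psi\|_1\le2C\sum_W\frac{\int W\psi}{\ell(W)+1}=2C\sum_{k\ge1}\frac{\operatorname{Prob}(\ell<k)}{k(k+1)}.\tag{8.2}$$

Theorem C with $\nu=\delta_\alpha$ gives $\lambda_j(1)\asymp(j+1)^{\beta-1}$. So by (2.3),
$$\int A^k\lambda_k\ge c\,x_{2k}\sum_{j<k}\lambda_j(1)\ge c'.$$

Condition on any initial segment of the itinerary. The current density is then in $\mathcal C$. Either the next $k$ letters are all $A$, or a first $B$ occurs among them. After that $B$, the conditional density is at least $2^{-b}$.

By the last display, the next $3k$ letters therefore contain $k$ consecutive letters $A$ with probability at least some $c''>0$. Thus
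$$\operatorname{Prob}(\ell<k)\le(1-c'')^{\lfloor n/(3k)\rfloor}.$$
Substituting in (8.2) proves (8.1).

If $\|v\|_{\rm Lip}:=\|v\|_\infty+\operatorname{Lip}(v)\le1$, then $v+4-x$ and $4-x$ belong to $\mathcal C$. Hence (8.1) gives
$$\|(L^{n-t}-L^n)v\|_1\le C\,\|v\|_{\rm Lip}\,t/n\qquad(t\le n/2).\tag{8.3}$$

**Reduction to time shifts.** This step follows [KW]. The operator $T=\sum_{t\ge1}BA^{t-1}$ is the transfer operator of a full-branch map. Its inverse branches $G=G_{0,t}$ satisfy $G'\le\frac12$ and $|(\log G')'|\le b$. It is standard that such an operator has a positive Lipschitz invariant density, and that its iterates on mean-zero functions decay exponentially in the Lipschitz norm (see [KKM]).

Let $\int v=0$ and $\operatorname{Lip}(v)\le1$. Then $v=\chi-T\chi$ with $\|\chi\|_{\rm Lip}\le C$. Subtracting a multiple of the invariant density, we may assume $\chi(0)=0$.

Put $\chi_t=\chi1_{(x_t,x_{t-1}]}$ and $v_t=L^t\chi_t=BA^{t-1}\chi$. Then
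$$v=\sum_{t\ge1}(\chi_t-v_t),\qquad\|\chi_t\|_1+\|v_t\|_{\rm Lip}\le C(x_{t-1}-x_t)\,x_t\le Ct^{-1-2\beta}.$$
For $t\le n/2$ we have $L^n(\chi_t-v_t)=(L^{n-t}-L^n)v_t$, and we apply (8.3). For larger $t$ we use the trivial bound. This gives
$$\|L^nv\|_1\le\frac Cn\sum_{t\le n/2}t^{-2\beta}+Cn^{-2\beta}\le\frac{C'}n\sum_{t=1}^nt^{-2\beta}.\qquad∎$$
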